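\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal Rates for Irregular Functionals]{Optimal Convergence Rates
for Irregular Functionals of Scalar SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of $\E|g(X_T)-g(X^\pi_T)|^p$, where $X$ solves a scalar
SDE with Lipschitz coefficients, $X^\pi$ is the Euler or Milstein scheme with
mesh size $h$, and $g$ has bounded variation. If the coefficients are
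$\alpha$-H\"older in time with $\alpha>1/2$, the Euler error is $O(h^{1/2})$
whenever $X_T$ is not constant. No ellipticity and no bounded density are
needed. For $\alpha=1/2$ this order fails even if the density is bounded, and we
find the orders that replace it. The Milstein error is $O(h)$ for autonomous
equations and $O(h^\alpha|\log h|^{1/2})$ in general. We give matching lower
bounds.
\end{abstract}

\maketitle

\section{Introduction}

Consider the scalar equation
\[
dX_t=\sigma(t,X_t)\,dW_t+b(t,X_t)\,dt,\qquad X_0=x_0,
\]
with coefficients that are Lipschitz in space and $\alpha$-H\"older in time,
$\alpha\ge 1/2$. On a partition $\pi$ with mesh size $h$, the Euler scheme $X^E$
approximates $X_T$ in $L_p$ with order $h^{1/2}$. Under further smoothness the
Milstein scheme $X^M$ has order $h$; see P.E.~Kloeden and E.~Platen \cite{KP}.
For a discontinuous function $g$, such as the payoff of a digital option, the
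error
\begin{equation}\label{error}
\E|g(X_T)-g(X_T^\pi)|^p
\end{equation}
needs a separate analysis. For $p=2$ it controls the variance of multilevel
Monte Carlo estimators \cite{GHM,G}. Weak error estimates, such as those of
V.~Bally and D.~Talay \cite{BT}, do not bound it.

R.~Avikainen \cite{A1,A2} proved that if $X_T$ has a bounded density and $g$ has
bounded variation, then \eqref{error} is at most
$C\|X_T-X_T^\pi\|_q^{q/(q+1)}$ for every finite $q\geq1$. For the Euler scheme
this gives the order $h^{1/2-\eps}$, and more precisely
$h^{1/2}\exp(C|\log h|^{2/3})$ \cite[Theorems 4.5 and 4.6]{A1}. The same paper
gives a lower bound of order $h^{1/2}$ for the geometric Brownian motion and
leaves open whether the gap can be closed.

Avikainen's inequality was given a short proof by M.B.~Giles and Y.~Xia
\cite{GX}. It was extended to H\"older distribution functions by D.~Taguchi
\cite{T}, and to random vectors by Taguchi, A.~Tanaka and T.~Yuasa \cite{TTY}.
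Modified estimators for digital options are analyzed in \cite{GDR,GH}. The
survey \cite[Table 1]{G} lists the observed order $h^{1/2}$ for the Euler scheme
next to a theoretical bound $h^{1/2}|\log h|$, which it attributes to \cite{A2}.
We know of no earlier proof of the exact order in the setting of \cite{A1}.

This paper settles the question. The answer depends on $\alpha$. Let $g$ have
bounded variation $V(g)$, and let $X_T$ be non-constant. If $\alpha>1/2$, in
particular for every autonomous equation, then
\[
\E|g(X_T)-g(X_T^E)|^p\le C\,V(g)^p\,h^{1/2}.
\]
The diffusion coefficient may degenerate, and the density may be unbounded. If
$\alpha=1/2$, this estimate is false even when the density is bounded. In that
case the optimal bounds are
\[
Ch^{1/2}|\log h|^{1/2}\qquad\text{and}\qquad
Ch^{1/2}\exp\big(C|\log h|^{1/4}\big),
\]
the first for functions whose variation is carried by a fixed bounded set, the
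second for all functions of bounded variation. For the Milstein scheme the
optimal order is $h$ in the autonomous case and $h^\alpha|\log h|^{1/2}$ in
general. Optimality refers to the class of equations: the lower bounds hold for
particular equations along a sequence of partitions, and the constant in the
exponent is not determined.

The exponent $q/(q+1)$ is sharp for arbitrary random variables \cite{A1}, so we
have to use the dynamics. The main tool is a gradient estimate for degenerate
scalar equations, at the scale of the noise that accumulates along the drift
trajectory ending at the discontinuity. Several ingredients are borrowed. The
martingale used for the gradient estimate is the one behind the
Bismut--Elworthy--Li formula \cite{EL}. Gradient bounds centered on the drift
flow are known for non-degenerate equations \cite{MPZ}. Telescoping along the
exact flow is classical, and conditioning at geometrically spaced times before
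$T$ is used in \cite{GH}. Smoothing the indicator and then bounding the error by
a fraction of itself is the device of E.~Bolthausen's proof of the Berry--Esseen
theorem \cite{B}. The lower bounds use the standard idea of two coefficients
that agree at the nodes, and one of them uses B.~Dupire's formula \cite{D}.

Section \ref{SecAss} fixes the assumptions, and Section \ref{SecGrad} proves the
gradient estimate. Indicator functions are treated in Section \ref{SecInd},
first for a general approximation in Theorem \ref{General} and then for the two
schemes in Theorems \ref{Euler} and \ref{Milstein}. Theorem \ref{BV} in Section
\ref{SecBV} covers functions of bounded variation and functions whose variation
grows polynomially. The lower bounds are Theorems \ref{Lower1} and \ref{Lower2}
in Section \ref{SecLow}. Appendix \ref{App} contains a moment lemma.

\section{Assumptions}\label{SecAss}

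Let $T>0$ and let $W$ be a standard one-dimensional Brownian motion with
augmented filtration $(\F_t)$. We write $\br{x}=1+|x|$. The process $X$ solves
\begin{equation}\label{SDE}
dX_t=\sigma(t,X_t)\,dW_t+b(t,X_t)\,dt,\qquad X_0=x_0\in\R,
\end{equation}
and $X^{s,x}$ is the solution started from $x$ at time $s$. We assume that there
are $L\geq1$ and $\alpha\in[1/2,1]$ such that, for $f\in\{\sigma,b\}$,
\begin{enumerate}
\item[(i)] $|f(t,x)|\le L\br{x}$,
\item[(ii)] $|f(t,x)-f(t,y)|\le L|x-y|$,
\item[(iii)] $|f(t,x)-f(s,x)|\le L\br{x}|t-s|^\alpha$.
\end{enumerate}
For autonomous equations we take $\alpha=1$. Throughout, we also assume that
\emph{$X_T$ is not a.s.\ constant}. The next two conditions, numbered as in
\cite{A1}, are imposed only where we say so:
\begin{enumerate}
\item[(iv)] the derivatives $\sigma_x$ and $b_x$ exist and satisfy (ii),
\item[(v)] $X_T$ has a bounded density.
\end{enumerate}

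\begin{remark}
Let $\bar x$ solve $\dot{\bar x}_t=b(t,\bar x_t)$, $\bar x_0=x_0$. Then
\[
v:=\int_0^T\sigma(t,\bar x_t)^2\,dt>0,
\]
since otherwise $X=\bar x$. Non-constancy cannot be dropped: for $dX=X\,dt$ and
$x_0=1$, the indicator of $[e^T,\infty)$ has Euler error $1$ on every partition.
\end{remark}

Positive constants $C,c$ may change from line to line. They depend on
$T,L,\alpha,x_0,v$, and on the bound for the density when (v) is assumed.
Further dependence is shown by subscripts.

Let $\pi$ be a partition $0=t_0<\dots<t_n=T$ with mesh size $h\le1/2$.

\begin{defn}[Euler and Milstein schemes]
Both schemes start at $x_0$. If the value at $t_i$ is $x$, then the value at
$t_{i+1}$ is
\[
x+bs+\sigma w\quad\text{(Euler)},\qquad
x+bs+\sigma w+\tfrac12\sigma\sigma_x(w^2-s)\quad\text{(Milstein)}.
\]
Here $s=t_{i+1}-t_i$, $w=W_{t_{i+1}}-W_{t_i}$, and the coefficients are
evaluated at $(t_i,x)$. The Milstein scheme is considered only under (iv).
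\end{defn}

By the Burkholder--Davis--Gundy inequality and Gronwall's lemma,
$\max_i|X^\pi_{t_i}|$ is bounded in every $L_p$, uniformly in $\pi$, for both
schemes.

\begin{defn}
For an approximation $\hat X_T$ of $X_T$ and a level $K\in\R$, let
\[
\hat P(K)=\Prob\big(X_T\wedge\hat X_T\le K\le X_T\vee\hat X_T\big).
\]
For the two schemes we write $P^E$ and $P^M$, or $P^\pi$ for either.
\end{defn}

Thus $\E|\chi_I(X_T)-\chi_I(\hat X_T)|\le\hat P(K)$ for every half-line $I$ with
endpoint $K$. All approximations below have bounded moments, so that
\begin{equation}\label{tail}
\hat P(K)\le\Prob(|X_T|\vee|\hat X_T|\ge|K|)\le C_m\br{K}^{-m},\qquad m\ge0.
\end{equation}

\section{A Gradient Estimate}\label{SecGrad}

Fix $K\in\R$, put $\kappa=\br{K}$, and let $0<\delta\le\kappa/2$. Define
\begin{equation}\label{curve}
\dot\xi_t=b(t,\xi_t),\quad \xi_T=K,\qquad a(t)=\sigma(t,\xi_t),\qquad
r(t)^2=\delta^2+\int_t^Ta(s)^2\,ds.
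\end{equation}
By (i) we have $c\kappa\le\br{\xi_t}\le C\kappa$ and
$\delta\le r(t)\le C\kappa$.

\begin{defn}
A \emph{step} is a smooth non-decreasing function $g$ with $g=0$ on
$(-\infty,K-\delta]$, $g=1$ on $[K+\delta,\infty)$ and $g'\le2/\delta$. Given a
step, we set $u(t,x)=\E g(X_T^{t,x})$.
\end{defn}

\begin{thm}\label{Gradient}
The function $u(t,\cdot)$ is non-decreasing and Lipschitz. For all $m\ge0$,
$t\in[0,T]$ and a.e.\ $x$,
\[
u_x(t,x)\le\frac{C_m}{r(t)}\left(\frac{r(t)}{r(t)+|x-\xi_t|}\right)^m
\left(1\wedge\frac{\br{x}}{\kappa}\right)^m .
\]
This holds for all continuous coefficients satisfying \textup{(i)} and
\textup{(ii)}, and $C_m$ depends only on $m$, $L$ and $T$.
\end{thm}

\begin{proof}
We may mollify $\sigma$ and $b$ in $x$. This preserves (i)--(iv) up to a factor
$2$ in $L$, and $X,\xi,r,u,v$ converge as the mollification is removed. The
estimate, integrated in $x$, passes to the limit. So assume that all
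$x$-derivatives of the coefficients of positive order are bounded. Then
$u\in C^{1,2}$ solves the backward Kolmogorov equation \cite[Ch.~2]{Kr}.

Fix $(s,x)$ and write $X=X^{s,x}$, $Z=X-\xi$, $q=u_x$ and
$J=\partial_xX^{s,x}$. Then $dJ=J(\sigma_x\,dW+b_x\,dt)$ and $J_s=1$, so Lemma
\ref{Moments} gives $\E\sup_tJ_t^p\le e^{C(1+p^2)}$ for all real $p$. The
process
\[
J_tq(t,X_t)=\E[J_Tg'(X_T)\mid\F_t]
\]
is a martingale, and $0\le q\le C/\delta$. If $\tau$ is a stopping time with
values in $[s,T]\cup\{\infty\}$ and $g'(X_T)=0$ on $\{\tau=\infty\}$, then
\begin{equation}\label{stop}
q(s,x)=\E[J_\tau q(\tau,X_\tau);\tau\le T]
\le C\,\E[q(\tau,X_\tau)^2;\tau\le T]^{1/2}.
\end{equation}
Let $H(s)=\sup\{r(t)q(t,y):s\le t\le T,\ y\in\R\}$, which is finite.

\emph{Step 1.} We show that for $m\ge2$
\begin{equation}\label{offdiag}
q(s,x)\le C_mH(s)\,r(s)^{m-1}\big(r(s)+|x-\xi_s|\big)^{-m}.
\end{equation}
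Put $n=2m$ and $\Lambda^2=n(n+1)$. We may assume $|Z_s|>\Lambda r(s)$. Let
$\tau$ be the first time at which $|Z_t|\le\Lambda r(t)$, and let
$U_t=r(t)^{n-2}|Z_t|^{-n}$. Since $\sigma(t,X_t)^2\le2a(t)^2+CZ_t^2$, It\^o's
formula shows that before $\tau$ the drift of $U$ is at most
\[
U_t\left[\Big(-\frac{n-2}{2}+\frac{n(n+1)}{\Lambda^2}\Big)
\frac{a(t)^2}{r(t)^2}+C_m\right]\le C_mU_t .
\]
The process $U$ is bounded up to $\tau$, and $U_\tau=\Lambda^{-n}r(\tau)^{-2}$
if $\tau\le T$. Hence
\[
\E[r(\tau)^{-2};\tau\le T]\le C_m\,r(s)^{2m-2}|Z_s|^{-2m}.
\]
Now \eqref{offdiag} follows from \eqref{stop} and
$q(\tau,X_\tau)\le H(s)/r(\tau)$.

\emph{Step 2.} We show that $H\le C$. It\^o's formula for $u(t,X_t)$ gives
\[
\E\int_s^T(\sigma q)(t,X_t)^2\,dt=\operatorname{Var}g(X_T)\le1.
\]
By \eqref{offdiag} we have $|Z_t|q(t,X_t)\le CH(t)$. Since
$|a(t)|\le|\sigma(t,X_t)|+C|Z_t|$, it follows that
\[
|a(t)|\,q(s,x)=\E\big[J_t|a(t)|q(t,X_t)\big]
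\le C\|(\sigma q)(t,X_t)\|_2+CH(t).
\]
We square, integrate over $t\in[s,T]$ and add $\delta^2q(s,x)^2\le C$. The
result is
\[
r(s)^2q(s,x)^2\le C+C\int_s^TH(t)^2\,dt .
\]
The right-hand side is non-increasing in $s$, so it also bounds $H(s)^2$.
Gronwall's lemma gives $H\le C$.

\emph{Step 3.} Choose $c_0\le1/4$ with $\br{\xi_t}\ge2c_0\kappa$ for all $t$.
Suppose that $\br{x}<c_0\kappa$, and let $\tau$ be the first time at which
$\br{X_t}=c_0\kappa$. If $\tau=\infty$, then $|X_T-K|>\delta$. If $\tau\le T$,
then $|Z_\tau|\ge c_0\kappa$, so $q(\tau,X_\tau)\le C/\kappa$ by Steps 1 and 2.
By \eqref{stop} and Lemma \ref{Moments},
\begin{equation}\label{far}
q(s,x)\le C\kappa^{-1}\Prob(\tau\le T)^{1/2}
\le e^{C(1+m^2)}\kappa^{-1}(\br{x}/\kappa)^m,\qquad m\geq0.
\end{equation}
Since $r\le C\kappa$ and $q\le C/r$, we obtain
$q(s,x)\le C_mr(s)^{-1}(1\wedge\br{x}/\kappa)^m$ for all $x$. The geometric mean
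of this bound and \eqref{offdiag}, both used with $2m+2$ in place of $m$, gives
the assertion.
\end{proof}

A first consequence is that the law of $X_T$ is never far from having a bounded
density.

\begin{lemma}\label{Small}
For $K\in\R$ and $0<y\le1/4$,
\[
\Prob(|X_T-K|\le y)\le Cy\exp\big(C|\log y|^{1/2}-c\log^2\br{K}\big).
\]
\end{lemma}

\begin{proof}
Again we may assume smooth coefficients. Take $\delta=2y$ and a step with
$g'\ge1/(4y)$ on $[K-y,K+y]$. Since
$\sqrt v\le r(0)+C\sup_t|\bar x_t-\xi_t|$, Gronwall's lemma gives
\begin{equation}\label{start}
r(0)+|x_0-\xi_0|\ge c\sqrt v .
\end{equation}
Hence $q(0,x_0)\le C$ by Theorem \ref{Gradient}. For large $\kappa$ we use
\eqref{far} with $m$ a small multiple of $\log\kappa$. Together these give
$q(0,x_0)\le Ce^{-c\log^2\kappa}$. For $A=\{|X_T-K|\le y\}$ we have
$\E[J_T;A]\le4y\,q(0,x_0)$. By H\"older's inequality, for $p\ge1$,
\[
\Prob(A)\le\E[J_T;A]^{\frac p{p+1}}\big(\E J_T^{-p}\big)^{\frac1{p+1}}
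\le\big(Cye^{-c\log^2\kappa}\big)^{\frac p{p+1}}e^{Cp}.
\]
Choose $p=1+|\log y|^{1/2}$.
\end{proof}

\section{Indicator Functions}\label{SecInd}

\subsection{General Approximation}

We distinguish two kinds of consistency error. The first is proportional to the
diffusion coefficient and will cause no loss. The second is not, and it is the
source of the logarithm.

\begin{defn}
Let $0<\eps\le1/4$ and $0\le\eta\le\sqrt\eps$. An It\^o process $\hat X$ with
$\hat X_0=x_0$ is an \emph{$(\eta,\eps)$-approximation} if
\begin{gather*}
d\hat X_t=(\sigma(t,\hat X_t)+\gamma_t)\,dW_t+(b(t,\hat X_t)+\beta_t)\,dt,\\
|\beta_t|+|\gamma_t|\le\eta_t|\sigma(t,\hat X_t)|+\eps\br{\hat X_t},
\end{gather*}
where $(\eta_t)$ is progressively measurable, $0\le\eta_t\le1$ and
$\|\eta_t\|_4\le\eta$ for all $t$.
\end{defn}

If $Y$ solves \eqref{SDE} from $Y_s=\hat X_s$, then It\^o's isometry and
Gronwall's lemma give
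\begin{equation}\label{stab}
\E\big[|\hat X_t-Y_t|^2\mid\F_s\big]\le
C\,\E\Big[\int_s^t\gamma_z^2\,dz+\Big(\int_s^t|\beta_z|\,dz\Big)^2
\Bigm|\F_s\Big].
\end{equation}
For $\nu\ge0$ we measure the concentration of $X_T$ at scale $\eps$ by
\[
\rho_\nu(\eps)=1+\sup_{K\in\R}\br{K}^\nu\,\eps^{-1}\Prob(|X_T-K|\le\eps).
\]

\begin{thm}\label{General}
Let $\hat X$ be an $(\eta,\eps)$-approximation and let $\nu\ge0$.
\begin{enumerate}
\item[(a)] For all $K\in\R$,
\[
\hat P(K)\le C_\nu\br{K}^{1-\nu}
\big(\eta+\rho_\nu(\eps)\,\eps\,|\log\eps|^{1/2}\big).
\]
\item[(b)] If $\sigma(T,K)\ne0$, then
$\hat P(K)\le C_K(\eta+\rho_0(\eps)\eps)$.
\item[(c)] If the equation is autonomous, \textup{(iv)} holds, and
\begin{equation}\label{auto}
|\gamma_t|\le\eta_t|\sigma(\hat X_t)|+\eps|(\sigma'b)(\hat X_t)|
+\eps^{5/4}\br{\hat X_t},
\end{equation}
then \textup{(a)} holds without the factor $|\log\eps|^{1/2}$.
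\end{enumerate}
\end{thm}

\begin{proof}
Constants in this proof may depend on $\nu$. Put $m=\nu+3$,
$\rho=\rho_\nu(\eps)$ and
\[
S=\sup_K\br{K}^{\nu-1}\hat P(K).
\]
By \eqref{tail} we have $S\le C$. Fix $K$ and a parameter $d\in[\eps,1/2]$, and
use the notation \eqref{curve} with $\delta=d\kappa$. The constants will not
depend on $d$. Let $g_-$ be a step that equals $1$ on $[K,\infty)$, and let
$g_+$ be a step that vanishes on $(-\infty,K]$. Then
\begin{equation}\label{smooth}
\hat P(K)\le\Prob(|X_T-K|\le\delta)+\sum_\pm\E|g_\pm(X_T)-g_\pm(\hat X_T)|.
\end{equation}
Covering $[K-\delta,K+\delta]$ by intervals of length $2\eps$ shows that the
first term is at most $C\rho d\kappa^{1-\nu}$. Let $g$ be either step.

\emph{Step 1: decomposition of time.} Let $N\ge1$ be the least integer with
$2^{-N}r(0)\le\delta$. Choose $0=s_0<\dots<s_N=T$ such that
$r_k:=r(s_k)=2^{-k}r(0)$ for $k<N$. Put $I_k=[s_k,s_{k+1}]$ and
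$\Delta_k=s_{k+1}-s_k$. Then
\[
r_k/2\le r(s_{k+1})\le r_k,\qquad \delta\le r_k\le C\kappa,\qquad
N\le C|\log\eps|.
\]
Write $\E_k=\E[\,\cdot\mid\F_{s_k}]$, $Z=\hat X-\xi$, and
\[
\lambda_k=r_k+|Z_{s_k}|,\qquad
\Gamma_k=1\wedge\frac{\br{\hat X_{s_k}}}\kappa,\qquad
F_k=\Big(\frac{r_k}{\lambda_k}\Big)^{m-1}\Gamma_k^m .
\]
Because $\eps\kappa\le\delta$, the drift and diffusion coefficients of $Z$ are
bounded by $C(|a|+\delta+|Z|)$. Lemma \ref{Moments} therefore gives
\begin{equation}\label{twosided}
\E_k\sup_{s_k\le t\le T}(r_k+|Z_t|)^p\le C_p\lambda_k^p,\qquad
\E_k\sup_{s_k\le t\le T}\br{\hat X_t}^p\le C_p\br{\hat X_{s_k}}^p
\end{equation}
for all real $p$. The same bounds hold with $\hat X$ replaced by the solution
$Y^k$ of \eqref{SDE} started from $\hat X_{s_k}$ at time $s_k$. We have
$Y^0_T=X_T$ and $Y^N_T=\hat X_T$, so that
\[
\E|g(X_T)-g(\hat X_T)|\le\sum_{k<N}D_k,\qquad
D_k=\E|g(Y_T^{k+1})-g(Y_T^k)|.
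\]

\emph{Step 2: one interval.} Let $A=\hat X_{s_{k+1}}$ and $B=Y^k_{s_{k+1}}$. By
pathwise uniqueness, solutions of \eqref{SDE} do not cross. Hence
$g(Y_T^{k+1})-g(Y_T^k)$ is zero or has the sign of $A-B$, which is
$\F_{s_{k+1}}$-measurable. Therefore
\[
D_k=\E|u(s_{k+1},A)-u(s_{k+1},B)|.
\]
Put
$\underline\lambda=r_k+\min_{t\in I_k}(|\hat X_t-\xi_t|\wedge|Y_t^k-\xi_t|)$.
Every $z$ between $A$ and $B$ satisfies
$r_k+|z-\xi_{s_{k+1}}|\ge\underline\lambda$. This is clear if $A$ and $B$ lie on
the same side of $\xi_{s_{k+1}}$. Otherwise one of the two paths has met $\xi$,
as they start from the same point, and then $\underline\lambda=r_k$. Theorem
\ref{Gradient} now bounds $|u(s_{k+1},A)-u(s_{k+1},B)|$ by
\[
C\,\frac{|A-B|}{r_k}\Big(\frac{r_k}{\underline\lambda}\Big)^m
\Big(1\wedge\frac{\br{A}\vee\br{B}}\kappa\Big)^m .
\]
By the conditional H\"older inequality and \eqref{twosided},
\[
D_k\le C\,\E\big[\lambda_k^{-1}(\E_k|A-B|^2)^{1/2}F_k\big].
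\]
Next,
$|\beta_t|+|\gamma_t|\le C\eta_t(|a(t)|+|Z_t|)+C\eps(\kappa+|Z_t|)$, and
$\kappa+\lambda_k\le C\kappa\lambda_k/r_k$. So \eqref{stab} and
\eqref{twosided} give
\begin{equation}\label{local}
(\E_k|A-B|^2)^{1/2}\le C\lambda_k\Big(\Omega_k+\frac{\eps\kappa\theta_k}{r_k}\Big),
\end{equation}
where $\theta_k=\Delta_k^{1/2}$ and
\[
\Omega_k^2=\int_{I_k}\Big(1+\frac{a(t)^2}{r_k^2}\Big)(\E_k\eta_t^4)^{1/2}\,dt .
\]
Since $\E\Omega_k^2\le(T+1)\eta^2$, we conclude that
\begin{equation}\label{Dk}
D_k\le C\eta\|F_k\|_2+C\frac{\eps\kappa\theta_k}{r_k}\,\E F_k .
\end{equation}

\emph{Step 3: a rough bound.} Let $Q(r)=\E(1+|\hat X_T-K|/r)^{1-m}$. By Jensen's
inequality and \eqref{twosided},
$\E_k(r_k+|Z_T|)^{1-m}\ge c\lambda_k^{1-m}$. Also
$\|\Gamma_k^m\|_4\le C\kappa^{-m}$. Hence
\begin{equation}\label{FQ}
\E F_k\le CQ(r_k),\qquad \|F_k\|_2\le C\kappa^{-m}Q(r_k)^{1/4}.
\end{equation}
By \eqref{stab} we have $\E|X_T-\hat X_T|^2\le C\eps$, and Lemma \ref{Small}
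gives $\Prob(|X_T-K|\le y)\le C\sqrt y$ for all $y>0$. Thus, for
$\eps\le r\le1$,
\[
Q(r)\le r^{3/2}+\Prob(|X_T-K|\le2r^{1/4})+r^{-1/2}\,\E|X_T-\hat X_T|^2
\le Cr^{1/8}.
\]
For $r>1$ this bound is trivial. Summing a geometric series, we get
\begin{equation}\label{sumF}
\sum_{k<N}\|F_k\|_2\le C\kappa^{1-m}.
\end{equation}
So the first terms in \eqref{Dk}, together with the second terms for which
$r_k>1$, add up to at most $C(\eta+\eps)\kappa^{1-\nu}$.

\emph{Step 4: the small scales.} For $y\ge\eps$, covering and the inequality
$\br{x+x'}\le\br{x}\br{x'}$ give
\begin{align*}
\Prob(|\hat X_T-K|\le y)&\le\Prob(|X_T-K|\le y)+\hat P(K-y)+\hat P(K+y)\\
&\le C\rho\,y\br{y}^\nu\kappa^{-\nu}+2S\br{y}^{\nu+1}\kappa^{1-\nu}.
\end{align*}
Since $m-1=\nu+2$, it follows for $\eps\le r\le1$ that
\[
Q(r)\le C\sum_{j\ge0}2^{-j(m-1)}\Prob(|\hat X_T-K|\le2^jr)
\le C\big(\rho r\kappa^{-\nu}+S\kappa^{1-\nu}\big).
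\]
We insert this in \eqref{FQ} and \eqref{Dk}, and return to \eqref{smooth}:
\begin{equation}\label{master}
\kappa^{\nu-1}\hat P(K)\le C\Big(\eta+\rho d+\rho\eps\sum_{r_k\le1}\theta_k
+S\eps\kappa\sum_{r_k\le1}\frac{\theta_k}{r_k}\Big).
\end{equation}

\emph{Proof of \textup{(a)}.} We have
$\sum\theta_k\le\sqrt{NT}\le C|\log\eps|^{1/2}$ and
$\kappa\sum\theta_k/r_k\le C/d$. Taking the supremum over $K$ in \eqref{master}
gives
\[
S\le C_1\big(\eta+\rho d+\rho\eps|\log\eps|^{1/2}+S\eps/d\big)
\]
with a constant $C_1\ge1$. If $2C_1\eps\le1/2$, we choose $d=2C_1\eps$ and
absorb the last term. Otherwise $\eps$ is bounded from below, and $S\le C$
suffices.

\emph{Proof of \textup{(b)}.} The function $a$ is continuous and $a(T)\ne0$, so
$T-t\le C_Kr(t)^2$. Hence $\theta_k\le C_Kr_k$, and the two sums in
\eqref{master} are at most $C_K$ and $C_K|\log\eps|$. Take $\nu=0$ and $d=\eps$,
and use the bound for $S$ from (a).

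\emph{Proof of \textup{(c)}.} Here $\dot a=(\sigma'b)(\xi)$, so that
$|\dot a|\le C\kappa$, $|\ddot a|\le C\kappa^2$ a.e., and
\[
|(\sigma'b)(\hat X_t)|\le|\dot a(t)|+C\kappa|Z_t|.
\]
Let $r_k\le1$ and $l=r_k^{1/2}/\kappa$. We claim that
$\|\dot a\|_{L_2(I_k)}\le C\kappa r_k^{1/4}$. This is clear if $\Delta_k<l$.
Otherwise we split $I_k$ into intervals with lengths in $[l,2l]$. On each of
them the interpolation inequality
$\|\dot a\|_2\le C(l^{-1}\|a\|_2+l\|\ddot a\|_2)$ holds. Therefore
$\|\dot a\|_{L_2(I_k)}\le C(r_k/l+l\kappa^2)\le C\kappa r_k^{1/2}$, which proves
the claim.

Now use \eqref{auto} in \eqref{stab}. Apart from $C\lambda_k\Omega_k$, the drift
residual contributes $C\eps\Delta_k(\kappa+\lambda_k)$ to the left-hand side of
\eqref{local}. The diffusion residual contributes
\[
C\eps\kappa(r_k^{1/4}+\lambda_k)+C\eps^{5/4}(\kappa+\lambda_k).
\]
As $\eps\le r_k\le1$, we see that \eqref{local} holds with
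$\theta_k=\Delta_k+r_k^{1/4}$. With this choice
$\sum_{r_k\le1}\theta_k\le C$, and we finish as in (a).
\end{proof}

\begin{lemma}\label{Rho}
Let $0<\eps\le1/4$ and $\nu\ge0$.
\begin{enumerate}
\item[(a)] We always have $\rho_\nu(\eps)\le C_\nu\exp(C|\log\eps|^{1/2})$.
\item[(b)] Under \textup{(v)}, $\rho_0(\eps)\le C$ and
$\rho_1(\eps)\le C\exp(C|\log\eps|^{1/4})$.
\item[(c)] Under \textup{(iv)}, $\rho_\nu(\eps)\le C_\nu$. In particular,
\textup{(iv)} implies \textup{(v)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{Small}. In (b) the bound for $\rho_0$ is clear.
For $\rho_1$ we use the bounded density if $\log\br{K}\le C_2|\log\eps|^{1/4}$,
and Lemma \ref{Small} otherwise, with $C_2$ large.

For (c) we may assume smooth coefficients. Put $m=\nu+3$, and let constants
depend on $\nu$. Take $\delta=2\eps$ and a step with $g'\ge1/(4\eps)$ on
$[K-\eps,K+\eps]$. It suffices to show that $\E g'(X_T)\le C\kappa^{1-m}$.

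This time let $\xi$ solve $\dot\xi=(b-\sigma\sigma_x)(t,\xi)$ with $\xi_T=K$,
and put
\[
\psi(t)=\sigma_x(t,\xi_t),\qquad \tilde b=b-\psi\sigma .
\]
The pair $(\sigma,\tilde b)$ satisfies (i) and (ii) with a constant that depends
only on $L$, and $\xi$ is its curve \eqref{curve}. Let $\tilde u$ be the
corresponding function from Theorem \ref{Gradient}. Write $\mathcal E_{s,t}$ for
the stochastic exponential of
$\int_s^t(\sigma_x(z,X_z)-\psi(z))\,dW_z$, and set
\[
w(t,x)=\E\big[\mathcal E_{t,T}\,g'(X_T)\bigr],\qquad\text{where }X=X^{t,x}.
\]
By Girsanov's theorem, $w$ is the expectation of $g'$ for the equation with
drift $\tilde b+\sigma\sigma_x$. The same theorem shows that $\tilde u_x$ is
this expectation with the additional weight $\exp\int_t^T\tilde b_x$. Hence
$w\le C\tilde u_x$.

The coefficients of $X-\xi$ are bounded by $C(|a|+|X-\xi|)$, and Lemma
\ref{Small} gives $Q(r)\le Cr^{1/8}$ for $\hat X=X$ and all $r>0$. So, with the
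notation of the previous proof, \eqref{twosided} and \eqref{sumF} hold for
$\hat X=X$ and the present curve. The bound \eqref{start} also remains true. By
the Markov property,
\[
\E g'(X_T)=w(0,x_0)+\sum_{k<N}
\E\big[(1-\mathcal E_{s_k,s_{k+1}})\,w(s_{k+1},X_{s_{k+1}})\big].
\]
By (iv) the integrand in $\mathcal E$ is bounded by $C(1\wedge|X-\xi|)$. With
Theorem \ref{Gradient} and \eqref{twosided} this gives
\[
\E_k(1-\mathcal E_{s_k,s_{k+1}})^2\le C\lambda_k^2,\qquad
\E_k\,w(s_{k+1},X_{s_{k+1}})^2\le C\lambda_k^{-2}F_k^2 .
\]
Thus the sum is at most $C\sum_k\E F_k\le C\kappa^{1-m}$. Finally,
$w(0,x_0)\le C\kappa^{-m}$ by Theorem \ref{Gradient} and \eqref{start}.
\end{proof}

\subsection{Euler and Milstein Schemes}

\begin{lemma}\label{Schemes}
For small $h$ and each of the two schemes there is an
$(\eta,\eps)$-approximation $\hat X$ with $\eps=Ch^\alpha$ such that
\[
P^\pi(K)\le\hat P(K)+C_p\,h^p\br{K}^{-p}\qquad\text{for all }p\geq1.
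\]
We can take $\eta=Ch^{1/2}$ for the Euler scheme and $\eta=Ch$ for the Milstein
scheme. For the Milstein scheme and an autonomous equation, \eqref{auto} holds.
\end{lemma}

\begin{proof}
For $t\in[t_i,t_{i+1})$ put $x=X^\pi_{t_i}$, $s=t-t_i$ and $w=W_t-W_{t_i}$.
Coefficients without arguments are evaluated at $(t_i,x)$. We interpolate the
Euler scheme by $y=x+bs+\sigma w$, and the Milstein scheme by
\[
y=x+bs+\sigma w+\tfrac12\sigma\sigma_x(w^2-s)-b_x\sigma(t_{i+1}-t)w .
\]
The last term vanishes at both nodes. Let $\tau$ be the first time at which
$|w|\ge h^{1/4}$ or $\br{x}\ge h^{-1/4}$. Then $\Prob(\tau\le T)\le C_ph^p$ for
every $p$. Let $\hat X$ follow the interpolation up to $\tau$ and solve
\eqref{SDE} afterwards. The bound for $P^\pi$ follows from the Cauchy--Schwarz
inequality and \eqref{tail}.

After $\tau$ the residuals vanish. Before $\tau$ we have
$|y-x|\le C(|\sigma|h^{1/4}+h\br{x})$ for both schemes. For small $h$ this
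implies
\begin{equation}\label{convert}
\tfrac12\br{y}\le\br{x}\le2\br{y},\qquad
|\sigma|\le2|\sigma(t,y)|+Ch^\alpha\br{y}.
\end{equation}
For the Euler scheme, (ii) and (iii) give
$|\beta_t|+|\gamma_t|\le C(|\sigma||w|+h^\alpha\br{y})$. By \eqref{convert} we
can take $\eta_t=C|w|\chi_{\{t<\tau\}}$.

The Milstein interpolation has drift $b+b_x\sigma w$ and diffusion coefficient
$\sigma+\sigma\sigma_xw-b_x\sigma(t_{i+1}-t)$. Put
\[
R=|\sigma|\br{x}(w^2+h)+h^{3/2}\br{x}.
\]
Before $\tau$ we have $y-x=\sigma w+bs+O(R)$ and $(y-x)^2=O(R)$. By (iv) and
Taylor's formula,
\begin{align*}
\beta_t&=-b_xb\,s+O(R)+b(t_i,y)-b(t,y),\\
\gamma_t&=-\sigma_xb\,s+O(R)+\sigma(t_i,y)-\sigma(t,y).
\end{align*}
Since $\br{x}(w^2+h)\le2h^{1/4}$, \eqref{convert} shows that we can take
$\eta_t=C\br{x}(w^2+h)\chi_{\{t<\tau\}}$. In the autonomous case the time
differences vanish,
\[
h|(\sigma'b)(x)|\le h|(\sigma'b)(y)|+CR,\qquad
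R\le C\br{x}(w^2+h)|\sigma(y)|+Ch^{5/4}\br{y},
\]
and \eqref{auto} follows. In all cases $\eta_t\le1$ for small $h$, and
$\eta^2\le\eps$ if the constant in $\eps$ is large enough.
\end{proof}

\begin{thm}\label{Euler}
The following estimates hold for all $K\in\R$ and $m\ge0$.
\begin{enumerate}
\item[(a)] If $\alpha>1/2$, then $P^E(K)\le C_m\br{K}^{-m}h^{1/2}$.
\item[(b)] If $\alpha=1/2$ and \textup{(v)} holds, then
\[
P^E(K)\le Ch^{1/2}\min\Big\{\br{K}\,|\log h|^{1/2},\
\exp\big(C|\log h|^{1/4}\big)\Big\}.
\]
If moreover $\sigma(T,K)\ne0$, then $P^E(K)\le C_Kh^{1/2}$.
\item[(c)] If $\alpha=1/2$ and \textup{(iv)} holds, then
$P^E(K)\le C_m\br{K}^{-m}h^{1/2}|\log h|^{1/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{tail} we may assume that $h$ is small. We combine Lemma \ref{Schemes},
Theorem \ref{General} and Lemma \ref{Rho}. In (a) take $\nu=m+1$, and note that
\[
h^\alpha|\log h|^{1/2}\exp(C|\log h|^{1/2})\le Ch^{1/2}.
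\]
In (b) take $\nu=0$ and $\nu=1$, and use Theorem \ref{General}(b) for the last
claim. In (c) take $\nu=m+1$.
\end{proof}

\begin{thm}\label{Milstein}
Assume \textup{(iv)}. For all $K\in\R$ and $m\ge0$,
\[
P^M(K)\le C_m\br{K}^{-m}h^\alpha|\log h|^{1/2}.
\]
If $\sigma(T,K)\ne0$, then $P^M(K)\le C_Kh^\alpha$. If the equation is
autonomous, then $P^M(K)\le C_m\br{K}^{-m}h$ for all $K$.
\end{thm}

\begin{proof}
We may again assume that $h$ is small. Apply the three parts of Theorem
\ref{General} to the process from Lemma \ref{Schemes}, and use Lemma
\ref{Rho}(c).
\end{proof}

\section{Functions of Bounded Variation}\label{SecBV}

\begin{defn}
Let $g:\R\to\R$ have bounded variation on every bounded interval, and let
$\mu_g$ be the Lebesgue--Stieltjes measure of its variation function. For
$m\in\R$ put
\[
V_m(g)=\int_\R\br{K}^{-m}\,\mu_g(dK).
\]
\end{defn}

Thus $V_0(g)=V(g)$ is the total variation. For a polynomial, or for any function
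whose variation grows polynomially, $V_m(g)$ is finite when $m$ is large. No
one-sided continuity of $g$ is required.

\begin{thm}\label{BV}
Let $1\le p<\infty$ and $m\ge0$.
\begin{enumerate}
\item[(a)] If $\alpha>1/2$, then
\[
\E|g(X_T)-g(X_T^E)|^p\le C_{m,p}V_m(g)^p\,h^{1/2}.
\]
\item[(b)] If $\alpha=1/2$ and \textup{(v)} holds, then
\begin{align*}
\E|g(X_T)-g(X_T^E)|^p&\le CV_{-1/p}(g)^p\,h^{1/2}|\log h|^{1/2},\\
\E|g(X_T)-g(X_T^E)|^p&\le CV(g)^p\,h^{1/2}\exp\big(C|\log h|^{1/4}\big).
\end{align*}
Under \textup{(iv)}, the first estimate holds with $C_{m,p}V_m(g)^p$ in place of
$CV_{-1/p}(g)^p$.
\item[(c)] If \textup{(iv)} holds, then
\[
\E|g(X_T)-g(X_T^M)|^p\le C_{m,p}V_m(g)^p\,h^\alpha|\log h|^{1/2}.
\]
For autonomous equations the bound is $C_{m,p}V_m(g)^p\,h$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $|g(x)-g(y)|\le\mu_g([x\wedge y,x\vee y])$. By Minkowski's integral
inequality,
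\[
\|g(X_T)-g(X_T^\pi)\|_p\le\int_\R P^\pi(K)^{1/p}\,\mu_g(dK).
\]
Now apply Theorems \ref{Euler} and \ref{Milstein} with $mp$ in place of $m$.
\end{proof}

\section{Lower Bounds}\label{SecLow}

The order $h^{1/2}$ in Theorem \ref{Euler}(a) is attained by the geometric
Brownian motion \cite[Theorem 7.2]{A1}. The order $h$ in Theorem \ref{Milstein}
is attained by $dX=X\,dt+dW$ with $x_0=1$. Indeed, on equidistant partitions
\[
\int_\R P^M(K)\,dK=\E|X_T-X_T^M|\ge e^T-(1+h)^{T/h}\ge ch,
\]
while the levels $|K|>R$ contribute at most $Ch/R$ to the integral.

It remains to show that the additional factors are necessary. They appear
already in the weak error
\[
e^\pi(K)=|\Prob(X_T\ge K)-\Prob(X_T^\pi\ge K)|
\le\E|\chi_{[K,\infty)}(X_T)-\chi_{[K,\infty)}(X_T^\pi)|.
\]

Fix a smooth $1$-periodic function $\Theta\ge0$ with mean $1$ and $\Theta(0)=0$.
The functions $t\mapsto h^\alpha\Theta(t/h)$ are $\alpha$-H\"older, uniformly in
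$h$. Fix also a smooth function $\psi$, supported in $(-1,1)$, with $\psi=1$ on
$[-1/2,1/2]$. In both examples, $\pi_j$ is the equidistant partition with mesh
size $h_j$, where $(h_j)$ is a decreasing sequence of powers of $1/2$. The
coefficients contain signs $\varsigma_j\in\{-1,1\}$, which enter only through
the products $\varsigma_j\Theta(t/h_j)$. These vanish at the nodes of $\pi_i$
for $i\le j$. So \emph{a scheme on $\pi_j$ depends only on the signs
$\varsigma_i$ with $i<j$}, and we can choose the signs inductively.

\begin{thm}\label{Lower1}
Let $\alpha\in[1/2,1]$ and fix one of the two schemes. There are an equation
satisfying \textup{(i)--(v)} and partitions $\pi_j$ with $h_j\to0$ such that
\[
\sup_{0\le K\le1}e^{\pi_j}(K)\ge c\,h_j^\alpha|\log h_j|^{1/2}
\]
for all large $j$. Moreover, there is a bounded increasing function $g$ with
\[
\limsup_{j\to\infty}\,h_j^{-\alpha}\,\E|g(X_T)-g(X_T^{\pi_j})|=\infty .
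\]
\end{thm}

\begin{proof}
Let $T=2$, $x_0=0$ and $b=0$. For $t\le1$ put $\sigma(t,x)=1-t$, so that $X_1$
is Gaussian. For $j\ge1$ and $t\in[1,2]$ put $K_j=2^{-j}$, $h_j=2^{-40j}$ and
\[
\lambda_j(t)=2^{-j(4+(t-1)^3)},\qquad
a_j(t)=\sqrt{6j\log2}\,(t-1)\lambda_j(t).
\]
Then $(\lambda_j^2)'=-a_j^2$. Let $\zeta\not\equiv0$ be smooth, supported in
$[-1,1]$, and such that $z\zeta(z)\ge0$. For $t\in[1,2]$ define
\[
\sigma(t,x)=\sum_{j\ge1}\psi\big(2^{j+2}(x-K_j)\big)
\Big[a_j(t)+\varsigma_jh_j^\alpha\,\Theta\Big(\frac t{h_j}\Big)
\zeta\Big(\frac{x-K_j}{\lambda_j(t)}\Big)\Big].
\]
The terms have disjoint supports in $(0,1)$ and vanish at $t=1$. Since
$2^{-5j}\le\lambda_j\le2^{-4j}$ and $h_j^\alpha\le2^{-20j}$, their $C^3$-norms
in $x$ are summable, and they are uniformly $\alpha$-H\"older in $t$. Hence
(i)--(iv) hold. All constants below are independent of the signs.

Let $t\in[1,2]$, let $\phi\ge0$ be smooth with compact support, and put
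$U(s,x)=\E\phi(X_t^{s,x})$ for $1\le s\le t$. The backward equation gives
\[
\frac d{ds}\int U\,dx=-\frac12\int(\sigma^2)_{xx}U\,dx,
\]
so $\int U(1,x)\,dx$ is comparable to $\int\phi$. Points outside $(0,1)$ do not
move after time $1$. It follows that the density of $X_t$ is at most $C$ on $\R$
and at least $c$ on $(0,1)$. In particular (v) holds.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and
density. Put $u_j(t,x)=\Phi((x-K_j)/\lambda_j(t))$ and $G_j=u_j(2,\cdot)$. Then
$\partial_tu_j+\frac12a_j^2\partial_x^2u_j=0$, and by It\^o's formula
\[
\E G_j(X_2)-\E u_j(1,X_1)
=-\frac12\,\E\int_1^2\frac{\sigma(t,X_t)^2-a_j(t)^2}{\lambda_j(t)^2}\,
z_t\varphi(z_t)\,dt,
\]
where $z_t=(X_t-K_j)/\lambda_j(t)$. The region $|X_t-K_j|>2^{-j-3}$ contributes
$o(h_j^\alpha)$, because $|z_t|\ge2^{3j-3}$ there. In the remaining region
\[
\sigma^2-a_j^2=2\varsigma_ja_jh_j^\alpha\,\Theta(t/h_j)\zeta(z_t)
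+O(h_j^{2\alpha}).
\]
The lower bound for the density gives
$\E[z_t\varphi(z_t)\zeta(z_t)]\ge c\lambda_j(t)$. As
$h_j^{2\alpha}\lambda_j^{-2}=o(h_j^\alpha)$, we obtain for large $j$
\begin{align*}
\varsigma_j\big(\E u_j(1,X_1)-\E G_j(X_2)\big)
&\ge ch_j^\alpha\int_1^2\frac{a_j(t)}{\lambda_j(t)}\Theta(t/h_j)\,dt
-o(h_j^\alpha)\\
&\ge ch_j^\alpha\sqrt j .
\end{align*}
Now choose $\varsigma_j=1$ if $\E G_j(X_2^{\pi_j})\ge\E u_j(1,X_1)$, and
$\varsigma_j=-1$ otherwise. This rule involves only the earlier signs. It gives
\begin{equation}\label{weak}
ch_j^\alpha\sqrt j\le|\E G_j(X_2)-\E G_j(X_2^{\pi_j})|
\le\int_\R e^{\pi_j}(K)\,dG_j(K).
\end{equation}
The mass of $dG_j$ outside $[0,1]$ is $o(h_j^\alpha)$, and
$|\log h_j|=40j\log2$. This proves the first claim. For the second, take
$g=\sum_{i\ge1}i^{-2}G_{2^i}$. All terms are increasing, so \eqref{weak} shows
that for $j=2^i$ the error is at least $c\,i^{-2}2^{i/2}h_j^\alpha$.
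\end{proof}

\begin{remark}
Theorem \ref{Lower1} also shows that the Milstein rate $1-\eps$ stated in
\cite{A1} requires $\alpha=1$.
\end{remark}

\begin{thm}\label{Lower2}
There are an equation with $C^{0,1}$ coefficients satisfying \textup{(i)--(iii)}
with $\alpha=1/2$ and \textup{(v)}, partitions $\pi_j$ with $h_j\to0$, and
levels $K_j\to\infty$ such that, for the Euler scheme,
\[
e^{\pi_j}(K_j)\ge cK_jh_j^{1/2}\ge c\,h_j^{1/2}\exp\big(c|\log h_j|^{1/4}\big).
\]
\end{thm}

\begin{proof}
Let $T=3$ and $x_0=1$. The equation spreads the mass, concentrates it near the
levels $K_j$, and finally shifts it by an amount that the scheme cannot see.

\emph{The interval $[0,1]$.} Put $b=0$ and $\sigma(t,x)=(1-t)x$. Then $X_1$ has
a log-normal density $p$. Let $K_j=2^j$ for $j\ge j_0$, with $j_0$ large, and
let $n=n_j=-\log p(K_j)$. The numbers $n_j$ increase and are comparable to
$j^2$. On $B_j=[K_j-1,K_j+1]$ we have $ce^{-n}\le p\le Ce^{-n}$ and
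$|p'|\le Ce^{-n}$.

\emph{The interval $[1,2]$.} Put $b=0$, and $\sigma=0$ outside the intervals
$B_j$. On $B_j$ we first prescribe the densities. Let $\zeta$ be smooth on
$[0,\infty)$ with $\zeta(z)=1+z$ for $z\le1/2$ and $\zeta(z)=0$ for $z\ge1$. For
$y\in[0,n^2]$ put
\begin{gather*}
\lambda_y=e^{-n-y},\qquad A_y=e^{-n+y/n},\qquad
R_y(x)=\sqrt{1+(x-K_j)^2/\lambda_y^2},\\
\Psi_y=A_y\lambda_y^2\,\zeta(R_y/n)^2,\qquad
p_y=p+\int_0^y\Psi_z''\,dz,
\end{gather*}
where primes denote derivatives in $x$. The function $\Psi_y$ is supported in
$\{|x-K_j|\le n\lambda_y\}$, and $n\lambda_y<1/2$. The derivative of $\zeta^2$
at $z$ is $2+O(z)$, so differentiation gives
\[
\Psi_y''=A_y\Big(\frac2nR_y^{-3}+O(n^{-2})\Big),\qquad
|\Psi_y'''|\le\frac{CA_y}{n\lambda_y}.
\]
Since $\int_0^yA_z\,dz=n(A_y-A_0)$, it follows on $B_j$ that
\begin{equation}\label{pupper}
p_y\le CA_y,\qquad |p_y'|\le\frac{CA_y}{n\lambda_y}.
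\end{equation}
Let $|x-K_j|\le n\lambda_y$ and $\bar y=(y-\log n)^+$. Then $R_z(x)\le\sqrt2$
for $0\le z<\bar y$, and $A_{\bar y}\ge A_y/2$. Hence, if $j_0$ is large,
\begin{equation}\label{plower}
p_y(x)\ge cA_0+2^{-1/2}(A_{\bar y}-A_0)-CA_y/n\ge cA_y .
\end{equation}

Let $\vartheta$ be smooth, supported in $(1,2)$, with $\int\vartheta^2=1$. With
$y=y(t)=n^2\int_1^t\vartheta^2$, define on $B_j$
\[
\sigma(t,x)=\sqrt2\,n\,\vartheta(t)\,\lambda_y\,\zeta(R_y(x)/n)
\sqrt{A_y/p_y(x)},
\]
understood to be zero for $|x-K_j|\ge n\lambda_y$. By \eqref{pupper} and
\eqref{plower}, this function is smooth and satisfies $|\sigma|\le Cne^{-n}$,
$|\sigma_x|\le C$ and $|\sigma_t|\le Cn^3e^{-n}$. Moreover
\[
\partial_tp_{y(t)}=\dot y\,\Psi_y''=\tfrac12(\sigma^2p_{y(t)})''.
\]
The flow leaves $B_j$ invariant, since $\sigma$ vanishes near its endpoints. For
smooth $\phi$, the backward equation and integration by parts show that
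$\int_{B_j}\E\phi(X_2^{t,x})\,p_{y(t)}(x)\,dx$ does not depend on $t\in[1,2]$.
Thus the density of $X_2$ on $B_j$ is $p_{n^2}$. As $A_{n^2}=1$, the density of
$X_2$ is at most $C$ on $\R$, and at least $c$ for
$|x-K_j|\le e^{-n-n^2}$.

\emph{The interval $[2,3]$.} Let $h_j$ be the largest power of $1/2$ with
$K_jh_j^{1/2}\le e^{-n_j-n_j^2}$. Put $\sigma=0$ and
\[
b(t,x)=\sum_{j\ge j_0}\varsigma_jK_jh_j^{1/2}\,\Theta(t/h_j)\,\psi(x-K_j).
\]
Conditions (i)--(iii) hold with $\alpha=1/2$, because $K_j\le\br{x}$ on $B_j$.
The flow of $b$ is bi-Lipschitz, so (v) holds. It is also increasing, and near
$K_j$ it is the translation by $\varsigma_jK_jh_j^{1/2}$. Hence
\[
\Prob(X_3\ge K_j)=\Prob\big(X_2\ge K_j-\varsigma_jK_jh_j^{1/2}\big).
\]
This probability depends on no sign other than $\varsigma_j$, and its two
possible values differ by at least $cK_jh_j^{1/2}$. The Euler scheme on $\pi_j$
depends only on the earlier signs. So we can choose the signs inductively in
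such a way that $e^{\pi_j}(K_j)\ge cK_jh_j^{1/2}$. Finally,
$|\log h_j|\le Cn_j^2\le Cj^4$, which gives
$K_j\ge\exp(c|\log h_j|^{1/4})$.
\end{proof}

\begin{remark}
Let $y$ run up to $2n^2$ in the second part of this construction, and stop at
$T=2$. The coefficients then satisfy (i)--(iii) with $\alpha=1$, while the
density of $X_T$ exceeds $ce^{n_j}$ near $K_j$. So Theorem \ref{Euler}(a) does
cover equations for which (v) fails.
\end{remark}

\appendix
\section{}\label{App}

The following standard estimate was used for both positive and negative moments.

\begin{lemma}\label{Moments}
Let $s\in[0,T]$ and $p\in\R$.
\begin{enumerate}
\item[(a)] Let $U>0$ satisfy $dU=U(\mu\,dt+\theta\,dW)$ on $[s,T]$, where
$\int_s^T(|\mu|+\theta^2)\,dt\le A$ a.s.\ for a constant $A$. Then
\[
\E\Big[\sup_{s\le t\le T}(U_t/U_s)^p\Bigm|\F_s\Big]\le4e^{A(1+p^2)} .
\]
\item[(b)] Let $r>0$ and let $a$ be a function with $\int_s^Ta^2\le r^2$. Let
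$Z$ be an It\^o process whose drift and diffusion coefficients are bounded in
modulus by $M(|a(t)|+r+|Z_t|)$. Then
\[
\E\Big[\sup_{s\le t\le T}(r+|Z_t|)^p\Bigm|\F_s\Big]
\le e^{C(1+p^2)}(r+|Z_s|)^p,
\]
where $C$ depends only on $M$ and $T$. For $a=0$ and $r=1$ this bounds the
moments of $\br{Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the stochastic exponential of $\frac p2\int_s\theta\,dW$.
Then
\[
(U_t/U_s)^{p/2}\le e^{A(p^2/8+|p|/2)}\mathcal E_t,\qquad
\E[\mathcal E_T^2\mid\F_s]\le e^{Ap^2/4}.
\]
Doob's inequality gives (a). For (b), apply (a) to $U=(r^2+Z^2)^{1/2}$. By
It\^o's formula, $|\mu|+\theta^2\le C(1+a^2/r^2)$, and the integral of the
right-hand side over $[s,T]$ is at most $C(T+1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} \textsc{R. Avikainen},
\textit{Convergence Rates for Approximations of Functionals of SDEs}.
arXiv:0712.3635 (2007).

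\bibitem{A2} \textsc{R. Avikainen},
\textit{On Irregular Functionals of SDEs and the Euler Scheme}.
Finance Stoch. 13 (2009), 381--401.

\bibitem{BT} \textsc{V. Bally, D. Talay},
\textit{The Law of the Euler Scheme for Stochastic Differential Equations: I.
Convergence Rate of the Distribution Function}.
Probab. Theory Related Fields 104 (1996), 43--60.

\bibitem{B} \textsc{E. Bolthausen},
\textit{An Estimate of the Remainder in a Combinatorial Central Limit Theorem}.
Z. Wahrsch. Verw. Gebiete 66 (1984), 379--386.

\bibitem{D} \textsc{B. Dupire},
\textit{Pricing with a Smile}. Risk 7 (1994), 18--20.

\bibitem{EL} \textsc{K.D. Elworthy, X.-M. Li},
\textit{Formulae for the Derivatives of Heat Semigroups}.
J. Funct. Anal. 125 (1994), 252--286.

\bibitem{G} \textsc{M.B. Giles},
\textit{Multilevel Monte Carlo Methods}. arXiv:1304.5472 (2013).

\bibitem{GDR} \textsc{M.B. Giles, K. Debrabant, A. R\"o\ss ler},
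\textit{Analysis of Multilevel Monte Carlo Path Simulation Using the Milstein
Discretisation}. arXiv:1302.4676 (2013).

\bibitem{GH} \textsc{M.B. Giles, A.-L. Haji-Ali},
\textit{Multilevel Path Branching for Digital Options}.
arXiv:2209.03017 (2022).

\bibitem{GHM} \textsc{M.B. Giles, D.J. Higham, X. Mao},
\textit{Analysing Multi-level Monte Carlo for Options with Non-globally
Lipschitz Payoff}. Finance Stoch. 13 (2009), 403--413.

\bibitem{GX} \textsc{M.B. Giles, Y. Xia},
\textit{Multilevel Monte Carlo for Exponential L\'evy Models}.
Finance Stoch. 21 (2017), 995--1026.

\bibitem{KP} \textsc{P.E. Kloeden, E. Platen},
\textit{Numerical Solution of Stochastic Differential Equations}.
Springer-Verlag, 1992.

\bibitem{Kr} \textsc{N.V. Krylov},
\textit{Controlled Diffusion Processes}. Springer-Verlag, 1980.

\bibitem{MPZ} \textsc{S. Menozzi, A. Pesce, X. Zhang},
\textit{Density and Gradient Estimates for Non Degenerate Brownian SDEs with
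Unbounded Measurable Drift}. arXiv:2006.07158 (2020).

\bibitem{T} \textsc{D. Taguchi},
\textit{A Generalized Avikainen's Estimate and Its Applications}.
arXiv:2001.05608 (2020).

\bibitem{TTY} \textsc{D. Taguchi, A. Tanaka, T. Yuasa},
\textit{$L^q$-error Estimates for Approximation of Irregular Functionals of
Random Vectors}. arXiv:2005.03219 (2020).

\end{thebibliography}
\end{document}
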